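# Covariate-adjusted regression without independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a regression curve whose response and covariates are recorded after multiplication by unknown functions of an observed confounder. Existing methods learn these functions by assuming that the confounder is independent of the undistorted variables. We show that this assumption can be removed. Under arbitrary dependence, the curve and the distortions are identified if and only if the curve has no scaling symmetry; with one covariate, this means that it is not a power law. For such curves we construct an estimator that agrees, uniformly and to first order, with the local polynomial estimator based on the undistorted data. With $p$ covariates, $d$ confounders, a curve of smoothness $\beta\ge2$ and distortions of smoothness $s$, this holds when $s/d>\beta/(2\beta+p)$. When the inequality is reversed, no estimator attains the undistorted rate. For additive curves, both statements hold with $p$ replaced by one.

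*Keywords:* additive model, identification, local polynomial estimator, minimax lower bound, multiplicative distortion, oracle property.

## 1. Introduction

This paper concerns the estimation of a regression curve $m$ relating $Y$ to $X$ when neither variable is recorded. The data consist of a confounder $U$ and the products $\tilde Y=\psi(U)Y$ and $\tilde X=\varphi(U)X$, where $\psi$ and $\varphi$ are unknown. Şentürk and Müller (2005) proposed this model as a flexible version of dividing clinical measurements by body mass index, and they treated linear curves. Cui et al. (2009) treated nonlinear parametric curves, and Zhang (2019) treated partially linear ones.

Delaigle, Hall and Zhou (2016) took $m$ to be nonparametric. For scalar $X$ and $U$ and twice differentiable functions, they proved an oracle property: their estimators behave, to first order, like those computed from $(X,Y)$. They left the theory of additive models open.

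All these methods assume that $U$ is independent of $(X,Y)$. They attribute every association between $\tilde X$ and $U$ to distortion, and they estimate $\varphi$ from that association. If body mass index is related to the true concentration of a protein as well as to its measurement, they are in general inconsistent. It has therefore been unclear whether covariate adjustment is possible when the confounder is associated with the true covariate.

We show that it is possible, and that it usually costs nothing to first order. We retain only the requirement $E(Y\mid X,U)=m(X)$, and we prove three results.

1. The curve is always identified up to the units of its axes. The curve and the distortions are identified exactly when $m$ has no scaling symmetry (Theorem 4.1).
2. In that case the oracle property holds whenever $s/d>\beta/(2\beta+p)$, with no smoothness assumption on the joint density of $(X,U)$ (Theorem 4.2).
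3. This threshold is sharp (Theorem 4.3).

The last two results extend to additive models (Theorem 5.1).

Several ideas come from earlier work. Recovering transformations from a shared nonlinear shape is the principle of shape-invariant modelling (Lawton et al., 1972; Kneip and Gasser, 1988; Härdle and Marron, 1990; Blundell et al., 2007). There the transformations are parametric, or are attached to separately sampled curves. Here they are unknown functions of a continuous variable, and may be much harder to estimate than $m$. Horowitz and Mammen (2007) obtained least-squares rates for related composite models, and Schennach and Hu (2013) used functional form to identify classical errors-in-variables models.

Our smoothing step follows the two-stage plan of Horowitz and Mammen (2004), with sample splitting and undersmoothing as in Newey and Robins (2018). It subtracts a linear term from the response, as do Wu et al. (2026) for the generated covariates of Mammen et al. (2012). In those two papers the covariate is estimated in a separate first stage, which our model does not provide. The lower bound adapts the mixture method of Robins et al. (2009) and Kennedy et al. (2024).

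Section 2 describes the model and Section 3 the estimator. Section 4 states the main results, Section 5 treats additive models, and Section 6 contains the proofs.

## 2. Model and data

We observe $n$ independent copies of $(U,\tilde X,\tilde Y)$, with $U\in[0,1]^d$ and $\tilde X\in\mathbb R^p$, where
$$
E(Y\mid X,U)=m(X),\qquad \tilde Y=\psi(U)Y,\qquad \tilde X_j=\varphi_j(U)X_j\quad(1\le j\le p). \tag{2.1}
$$
The distortions are positive and satisfy the usual normalization
$$
E\psi(U)=E\varphi_j(U)=1. \tag{2.2}
$$
The variables $X$ and $U$ may be dependent, the law of $\varepsilon=Y-m(X)$ may depend on both, and $EX$ and $EY$ may vanish. The factor $\psi$ can represent a real effect of $U$ on the response as well as a measurement effect.

A simple example shows how dependence defeats the existing approach. Suppose there is no distortion, $Y=1+X^2$ and $X=\omega(U)X_0$. Here $X_0$ is standard normal and independent of $U$, and $\omega(U)$ is positive and nonconstant with mean one. The basic method of Delaigle et al. (2016) divides each variable by its normalized conditional absolute mean. Its target at $x=0$ is then $E\{1+\omega(U)^2\}\,E[\{1+\omega(U)^2\}^{-1}]$, which exceeds $m(0)=1$.

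Put $\theta=(\theta_0,\dots,\theta_p)=(\log\psi,\log\varphi_1,\dots,\log\varphi_p)$. For $t\in\mathbb R^{p+1}$ and a function $g$, define
$$
T_tg(x)=e^{t_0}g(e^{-t_1}x_1,\dots,e^{-t_p}x_p),\qquad
S_g=(g,\,-x_1\partial_1g,\dots,-x_p\partial_pg)^{\rm T}.
$$
Then $T_tT_{t'}=T_{t+t'}$, and $S_g$ is the gradient of $t\mapsto T_tg$ at zero. The model gives
$$
E(\tilde Y\mid\tilde X=x,U=u)=T_{\theta(u)}m(x). \tag{2.3}
$$

The *scaling symmetries* of $m$ form the linear space
$$
\mathcal N(m)=\{t:\ T_{\lambda t}m=m\text{ for all }\lambda\in\mathbb R\}.
$$
For continuously differentiable $m$, we have $t\in\mathcal N(m)$ exactly when $t^{\rm T}S_m\equiv0$. For example, a linear curve with nonzero intercept and nonzero slopes has $\mathcal N(m)=\{0\}$.

## 3. Methodology

### 3.1. Notation and outline

Fix closed cubes $I^-\subset I\subset I^+\subset[-R,R]^p$, with $I^-$ in the interior of $I$ and $I$ in the interior of $I^+$. The Hölder norm $C^\beta$ bounds the derivatives up to order $\lceil\beta\rceil-1$ and the Hölder seminorm of the highest ones. Let $\mathcal M$ be the $C^\beta$ ball of radius $L$ on $[-Re^{2L},Re^{2L}]^p$. Let $\Theta$ be the set of maps $[0,1]^d\to\mathbb R^{p+1}$ whose coordinates have $C^s$ norm at most $L$. Write
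$$
\gamma=\frac{\beta}{2\beta+p},\qquad \rho=\frac{s}{2s+d}.
$$

Given a trial value $\vartheta\in\Theta$, put $\delta=\theta-\vartheta$ and form the adjusted variables
$$
Y^\vartheta=e^{-\vartheta_0(U)}\tilde Y,\qquad X_j^\vartheta=e^{-\vartheta_j(U)}\tilde X_j .
$$
They satisfy
$$
Y^\vartheta=T_{\delta(U)}m(X^\vartheta)+e^{\delta_0(U)}\varepsilon . \tag{3.1}
$$
For small $\delta$, the first term is approximately $m(X^\vartheta)+\delta(U)^{\rm T}S_m(X^\vartheta)$. Thus the remaining distortion can be estimated by linear regression, provided the coordinates of $S_m$ are linearly independent.

We alternate between updating an estimate $\mu$ of $m$ and an estimate $\vartheta$ of $\theta$. Fix a small $\eta>0$ and put $N=\lfloor n^{1-\eta}\rfloor$ and $k=n^{1-2\eta}$. Each preliminary step uses a fresh block of $N$ observations, whose empirical mean is denoted by $\mathbb P$. Regressions on adjusted data retain only the observations with $X^\vartheta\in I$. A fit that is not uniquely defined is set to zero.

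### 3.2. Starting values

Put $c_0=\min(\beta/p,s/d)/8$, and take a minimal $n^{-c_0}$-net of $\mathcal M\times\Theta$ in the supremum norm. Choose $(\mu,\vartheta)$ in the net to minimize
$$
\mathbb P\Big[\{\tilde Y-T_{\vartheta(U)}\mu(\tilde X)\}^2\,1\{|\tilde X|_\infty\le Re^L\}\Big]
+\sum_{j=0}^p\{\mathbb Pe^{\vartheta_j(U)}-1\}^2. \tag{3.2}
$$

### 3.3. Updating the curve

Partition each of $I$ and $[0,1]^d$ into congruent cubes, of order $k$ in number. Let $g$ range over the piecewise polynomials of degree $\lceil\beta\rceil-1$ on $I$. Let $\zeta$ range over the $\mathbb R^{p+1}$-valued piecewise polynomials of degree $\lceil s\rceil-1$ on $[0,1]^d$ with $\int\zeta(u)\,du=0$.

On one block, fit
$$
g(X^\vartheta)+\zeta(U)^{\rm T}S_\mu(X^\vartheta) \tag{3.3}
$$
to $Y^\vartheta$ by least squares. Denote the fitted $g$ by $\check g$. Let $\check\zeta$ be the fitted $\zeta$, with each coordinate truncated to $[-1,1]$.

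On a second block, impose the linearized form of (2.2) by setting
$$
\check\delta=\check\zeta+\check c,\qquad
\check c_j=\frac{1-\mathbb P[e^{\vartheta_j(U)}\{1+\check\zeta_j(U)\}]}{\mathbb Pe^{\vartheta_j(U)}}. \tag{3.4}
$$

On a third sample, form the corrected responses
$$
Y_i^*=Y_i^\vartheta-\check\delta(U_i)^{\rm T}S_\mu(X_i^\vartheta). \tag{3.5}
$$
Let $\check m$ be their local polynomial regression on $X_i^\vartheta$, of degree $\lceil\beta\rceil-1$. The kernel $K$ is a Lipschitz density supported on $[-1,1]^p$ and positive at zero. The bandwidth $h$ equals $n^{-1/(2\beta+p)}$ up to a factor bounded above and below by powers of $\log n$.

The new $\mu$ is an element of $\mathcal M$ nearest to $\check m$ in the supremum norm on $I$. Here and below, a fixed $1/n$-net of the ball can be used to make this choice measurable.

**Remark 3.1.** The estimate $\check\delta$ has small bias but converges slowly, and adding it to $\vartheta$ would create a large quadratic error. In (3.5) it enters linearly, so that its noise averages out.

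### 3.4. Updating the distortions, and the final estimator

Partition $[0,1]^d$ into cubes of side $\ell\asymp N^{-1/(2s+d)}$. On a fresh block, fit $\zeta(U)^{\rm T}S_\mu(X^\vartheta)$ to $Y^\vartheta-\mu(X^\vartheta)$ by least squares. Now $\zeta$ is an unconstrained piecewise polynomial of degree $\lceil s\rceil-1$ on this partition. Replace $\vartheta$ by an element of $\Theta$ nearest to $\vartheta+\zeta$ in the supremum norm.

A *round* is an update of the curve followed by an update of the distortions. After a fixed number $J$ of rounds, apply (3.3)–(3.5) once more, using all $n-O(N)$ remaining observations as the third sample. The resulting local polynomial fit is our estimator $\hat m$.

## 4. Theoretical properties

We first settle identification. In the next theorem, the true model and its competitors satisfy (2.1) and (2.2), have continuous $m$ and $\theta$, and give $(X,U)$ a positive density on $\mathbb R^p\times[0,1]^d$.

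**Theorem 4.1.**

(i) *Every competitor that generates the same law of $(U,\tilde X,\tilde Y)$ has regression curve $T_cm$ for some $c\in\mathbb R^{p+1}$.*

(ii) *The pair $(m,\theta)$ is identified if and only if $\mathcal N(m)=\{0\}$.*

(iii) *Let $p=1$. The curve $m$ fails to be identified if and only if both of the following hold:*

- *$m(x)=c_\pm|x|^\alpha$ for $\pm x\ge0$, with $\alpha>0$ and $(c_+,c_-)\ne(0,0)$;*
- *$\alpha\ne1$ or $\psi\ne\varphi_1$.*

By part (i), the data always determine whether $m$ is flat, monotone or convex. For estimation we use the following conditions, with $\beta\ge2$ and $s>0$.

- **(A1)** On $I^+\times[0,1]^d$, the pair $(X,U)$ has a density between $1/L$ and $L$. The density of $U$ is at most $L$.
- **(A2)** $m\in\mathcal M$ and $\theta\in\Theta$.
- **(A3)** $E\{\exp(|\varepsilon|/L)\mid X,U\}\le L$.
- **(A4)** The smallest eigenvalue of $\int_IS_mS_m^{\rm T}\,dx$ is at least $1/L$.

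Condition (A1) requires overlap but no smoothness, and (A2) and (A3) are standard. Condition (A4) is the quantitative form of $\mathcal N(m)=\{0\}$. Every fixed smooth curve without scaling symmetry satisfies it for a large enough cube $I$ and constant $L$.

Let $\mathcal P$ be the class of models satisfying (2.1), (2.2) and (A1)–(A4). "With high probability" means with probability tending to one uniformly over $\mathcal P$. Let $\tilde m$ be the oracle local polynomial estimator, computed from all $n$ pairs $(X_i,Y_i)$ with the same degree, kernel and bandwidth as $\hat m$.

**Theorem 4.2.**

(i) *For every $\xi>0$, one can choose $\eta$ and $J$ so that, with high probability,*
$$
\sup_{x\in I}|\hat m(x)-m(x)|\le n^{-\min(\gamma,\,s/d)+\xi}.
$$

(ii) *If $s/d>\gamma$, one can choose $\eta$, $J$ and $c>0$ so that, with high probability,*
$$
\sup_{x\in I^-}|\hat m(x)-\tilde m(x)|\le n^{-\gamma-c}.
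$$

**Theorem 4.3.** *Let $s/d<\gamma$ and $x_0\in I^-$, and let $L$ be sufficiently large. Then $\gamma'=2/(2+p/\beta+d/s)$ is smaller than $\gamma$, and for some $c>0$,*
$$
\liminf_{n\to\infty}\ \inf_{\bar m}\ \sup_{\mathcal P}\ P\Big\{|\bar m-m(x_0)|\ge \frac{c\,n^{-\gamma'}}{\log n}\Big\}\ge\frac12 ,
$$
*where the infimum is over all estimators. This remains true when the $\varphi_j$ are known.*

Thus the oracle exponent $\gamma$ is attainable, up to an arbitrarily small loss, if and only if $s/d\ge\gamma$. Above the threshold, $\hat m-\tilde m$ is smaller than the error of $\tilde m$ by a power of $n$. Pointwise limit laws, supremum-norm rates and extreme-value approximations for $\tilde m$ therefore carry over to $\hat m$.

For example, take $p=1$, $\beta=2$, $s>2d/5$, $h\asymp n^{-1/5}$ and a symmetric kernel. Suppose $m''$, the density $f_X$ and $\sigma^2=\operatorname{var}(Y\mid X=\cdot)$ are continuous at $x\in I^-$. The standard expansion of $\tilde m$ (Fan and Gijbels, 1996) gives
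$$
\sqrt{nh}\,\Big\{\hat m(x)-m(x)-\tfrac12m''(x)h^2\!\int t^2K(t)\,dt\Big\}
\ \Rightarrow\ N\Big(0,\ \frac{\sigma^2(x)}{f_X(x)}\int K^2\Big).
$$
Delaigle et al. (2016) obtained this limit under independence, for $d=1$ and twice differentiable distortions. Without independence, one confounder requires only $s>2/5$. Twice differentiable distortions allow four confounders, whereas with six or more the oracle rate is unattainable.

**Remark 4.1.** The results have the following limits.

- Condition (A4) excludes flat curves and power laws, which can be estimated under independence. Sign-changing distortions are not treated.
- Below the threshold, our upper and lower exponents differ.
- The estimator uses $\beta$, $s$ and $L$, and the search in (3.2) is not designed for fast computation.

## 5. Generalization to additive models

Now suppose that $m$ is a sum of functions of single coordinates, and restrict $\mathcal M$ to such functions. For a function $g$ on $I$, let $\Pi_jg(x_j)$ be its Lebesgue average over all coordinates except the $j$th. We estimate $m_j=\Pi_jm$. The remainder $m_{-j}=m-m_j$ does not depend on $x_j$.

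In (3.3), let $g$ be a sum of univariate piecewise polynomials, each with of order $k$ pieces. Put
$$
\check m^0=\check g-\check c^{\rm T}S_\mu ,
$$
and let $\check m_{-j}$ be $\check m^0-\Pi_j\check m^0$, truncated to $[-3L,3L]$. Let $\check m_j$ be the univariate local polynomial regression of $Y_i^*-\check m_{-j}(X_i^\vartheta)$ on $X_{ij}^\vartheta$. Define $\check m$ as $\sum_j\check m_j$ minus $p-1$ times the Lebesgue average of $\check m_1$. The other steps are unchanged, and $\hat m_j$ denotes the final value of $\check m_j$.

The oracle $\tilde m_j$ regresses $Y_i-m_{-j}(X_i)$ on $X_{ij}$, using the observations with $X_i\in I$. It therefore knows the other components as well as the undistorted data.

**Theorem 5.1.** *In the additive model, Theorems 4.2 and 4.3 hold for $m_j$, $\hat m_j$ and $\tilde m_j$, with $p$ replaced by $1$ in $\gamma$, $\gamma'$ and $h$.*

For positive distortions and curves satisfying (A4), this answers the question about additive models raised by Delaigle et al. (2016), and it does so without independence.

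## 6. Proofs

### 6.1. Proof of Theorem 4.1

If $(m',\theta')$ generates the same law, then (2.3) and continuity give $m'=T_{\theta(u)-\theta'(u)}m$ for every $u$. This proves (i).

The set $\{t:T_tm=m\}$ is a closed subgroup of $\mathbb R^{p+1}$, and its connected component at zero is $\mathcal N(m)$. Since $\theta-\theta'$ is continuous on a connected set, it follows that
$$
\theta'=\theta+\lambda-c,\qquad m'=T_cm,\qquad c_j=\log Ee^{\theta_j(U)+\lambda_j(U)}, \tag{6.1}
$$
for some continuous $\lambda:[0,1]^d\to\mathcal N(m)$. The value of $c$ is forced by (2.2).

Conversely, every such $\lambda$ gives a competitor: its latent variables are $(X^{\theta'},Y^{\theta'})$. If $\mathcal N(m)=\{0\}$, then $c=0$. Otherwise, any nonconstant $\lambda$ gives $\theta'\ne\theta$. This proves (ii).

Let $p=1$ and $\mathcal N(m)\ne\{0\}$. By continuity, $m$ is constant or is a power law as in (iii). If $m\equiv0$, it is identified by (i). If it is a nonzero constant, then $\lambda_0=0$, so $c_0=0$ in (6.1) and $m'=m$.

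For a power law, $\mathcal N(m)$ is spanned by $(\alpha,1)$, and $T_cm=e^{c_0-\alpha c_1}m$. Hence $m$ is identified exactly when
$$
\log E\{\psi(U)e^{\alpha\lambda_1(U)}\}=\alpha\log E\{\varphi_1(U)e^{\lambda_1(U)}\}
$$
for every continuous $\lambda_1$. Replace $\lambda_1$ by $\tau\lambda_1$ and differentiate at $\tau=0$. The first derivative gives $\psi=\varphi_1$, and the second then gives $\alpha^2=\alpha$. These two conditions are also sufficient. ∎

### 6.2. Preliminaries for Theorem 4.2

Positive constants $C$ and $c$ do not depend on $n$ or on the model in $\mathcal P$. We write $D\lessapprox D'$ if $D\le C(\log n)^CD'$ with high probability. For functions, $\|\cdot\|_2$ is the Lebesgue $L_2$ norm.

Take $\eta<\min(\gamma/2,1-2\gamma)$. Then $k^{-\beta/p}$ and $N^{-1/2}$ are smaller than $n^{-\gamma}$ by a power of $n$, and $(Nh^p)^{-1/2}\lessapprox n^{-\eta/2}$. For the current estimates, put
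$$
a=\|\theta-\vartheta\|_\infty,\qquad b=\sup_I|\mu-m|,\qquad
r_n=a^2+ab^{1/2}+k^{-s/d}+k^{-\beta/p}+N^{-1/2}.
$$

**Lemma 6.1.** *There is $c_1>0$, not depending on $\eta$, such that the starting values satisfy $a+b\le n^{-c_1}$ with high probability.*

*Proof.* The net has logarithmic cardinality $O(n^{1/8})$ (van der Vaart and Wellner, 1996, Theorem 2.7.1). Remove from (3.2) the term in $\tilde Y^2$, which does not involve the parameters. Since $N\ge n^{3/4}$, Bernstein's inequality shows that, with high probability, what remains is uniformly within $n^{-1/4}$ of its population version.

Compare the minimizer with a net point nearest to $(m,\theta)$. By (2.3) and (A1),
$$
\int_{I^+\times[0,1]^d}\{T_{-\delta(u)}\mu(x)-m(x)\}^2\,dx\,du
+\sum_j\{Ee^{\vartheta_j(U)}-1\}^2\le C(n^{-2c_0}+n^{-1/4}).
$$
The function in the first pair of braces has bounded Hölder norm of order $\min(s,1)$. Hence, for some $\tau=n^{-c}$ with $c$ not depending on $\eta$,
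$$
\sup_u\sup_{I^+}|T_{-\delta(u)}\mu-m|\le\tau,\qquad \max_j|Ee^{\vartheta_j(U)}-1|\le\tau. \tag{6.2}
$$

Fix $u_0$ and put $t(u)=\delta(u)-\delta(u_0)$. Choose a small constant $t_*>0$ such that, for $|t|\le t_*$, evaluating $T_tg$ on $I$ uses only values of $g$ on $I^+$. By (A4) and Taylor's theorem, we may also arrange that $\sup_I|T_tm-m|\ge c|t|$ for these $t$.

Suppose $|t(u)|\le t_*$. The identity $T_{t(u)}T_{-\delta(u)}\mu=T_{-\delta(u_0)}\mu$ and (6.2) give $\sup_I|T_{t(u)}m-m|\le C\tau$. Therefore $|t(u)|\le C\tau$.

Thus the continuous function $|t(u)|$, which vanishes at $u_0$, takes no value in $(C\tau,t_*]$. It follows that $|t(u)|\le C\tau$ everywhere. Now (2.2) and the second bound in (6.2) give $|\delta(u_0)|\le C\tau$, so $a\le C\tau$. The first bound in (6.2) then gives $b\le C\tau$. ∎

In the remaining lemmas we condition on earlier blocks and assume $a+b\le n^{-c}$. By (A1), the density of $(X^\vartheta,U)$ on $I\times[0,1]^d$ is then bounded above and away from zero.

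The gradient of $\mu-m$ is Lipschitz, so interpolation gives $\sup_I|S_\mu-S_m|\le Cb^{1/2}$. Consequently (A4) holds for $\mu$, with $2L$ in place of $L$. Moreover,
$$
T_tm=m+t^{\rm T}S_\mu+O(a^2+ab^{1/2})\quad\text{on }I,\qquad |t|\le Ca. \tag{6.3}
$$

We use three standard facts.

**(F1) Weighted sums.** Conditionally on the covariates, (A3) and Bernstein's inequality give $|\sum_ic_i\varepsilon_i|\le C(\sum_ic_i^2)^{1/2}\log n$. The exceptional probability can be made smaller than any fixed power of $1/n$. The bound therefore holds simultaneously for polynomially many sums. It extends to suprema over $x$ by a grid argument, since our smoothing weights have Lipschitz constants at most $n^C$.

**(F2) Least squares.** Let $\mathcal V$ be a linear space of functions on $I\times[0,1]^d$ such that $\|v\|_\infty^2\le Ck'\|v\|_2^2$ on $\mathcal V$, where $k'\le Nn^{-c}$. Put $\|v\|_N^2=N^{-1}\sum_iv(X_i^\vartheta,U_i)^2$, summing over the retained observations of a block.

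Apply the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) to the Gram matrix of an orthonormal basis. It gives $\|v\|_N\asymp\|v\|_2$ for all $v\in\mathcal V$, except with probability $Ck'e^{-cN/k'}$.

Let $v_Z$ be the least-squares fit in $\mathcal V$ to the errors $e^{\delta_0(U_i)}\varepsilon_i$. Let $\Lambda$ be a linear functional on $\mathcal V$, not depending on these errors, with operator norm $\|\Lambda\|$ for $\|\cdot\|_2$. Its representer for the empirical inner product has empirical norm at most $C\|\Lambda\|$. Hence (F1) gives
$$
|\Lambda(v_Z)|\lessapprox\|\Lambda\|N^{-1/2}, \tag{6.4}
$$
simultaneously for polynomially many functionals.

**(F3) Local polynomial weights.** For a sample of size $n'\in[N,n]$, the weights are
$$
w_i(x)=\frac{\mathbf e_1^{\rm T}M(x)^{-1}\mathbf q(z_i)K(z_i)}{n'h^p},\qquad
M(x)=\frac1{n'h^p}\sum_i\mathbf q(z_i)\mathbf q(z_i)^{\rm T}K(z_i).
$$
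Here $z_i=(X_i^\vartheta-x)/h$, $\mathbf q$ is the vector of monomials, and $\mathbf e_1$ selects the constant term.

By Bernstein's inequality, with high probability the eigenvalues of $M(x)$ are bounded above and away from zero uniformly on $I$. Also, every cube of side $4h$ contains at most $Cn'h^p$ retained points. The weights then reproduce polynomials of degree $\lceil\beta\rceil-1$, and
$$
\sum_i|w_i(x)|\le C,\qquad \max_i|w_i(x)|\le \frac{C}{n'h^p}.
$$

### 6.3. The updates

**Lemma 6.2.** *We can write $\check\delta-\delta=B+Z$, where, with high probability,*
$$
\|B\|_\infty\le C,\qquad \|B\|_2\lessapprox r_n,\qquad \|Z\|_\infty\lessapprox n^{-\eta/2}.
$$
*Moreover, $|\int\omega^{\rm T}Z\,du|\lessapprox N^{-1/2}$ simultaneously for any $n$ uniformly bounded functions $\omega$ chosen independently of the block used in (3.3).*

*Proof.* Let $\mathcal V$ be the space of functions (3.3). Because $\int\zeta=0$, its two summands are orthogonal under Lebesgue measure. Therefore
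$$
\|g+\zeta^{\rm T}S_\mu\|_2^2
=\|g\|_2^2+\int\zeta(u)^{\rm T}\Big(\int_IS_\mu S_\mu^{\rm T}\Big)\zeta(u)\,du
\asymp\|g\|_2^2+\|\zeta\|_2^2. \tag{6.5}
$$
Thus (F2) applies with $k'=k$.

Put $\bar\delta=\int\delta(u)\,du$. Applying (6.3) twice gives
$$
T_{\delta(u)}m=T_{\bar\delta}m+\{\delta(u)-\bar\delta\}^{\rm T}S_\mu+O(r_n).
$$
Let $g^*$ and $\zeta^*$ be the Lebesgue projections of $T_{\bar\delta}m$ and $\delta-\bar\delta$ onto the piecewise polynomials. Their uniform errors are $O(k^{-\beta/p})$ and $O(k^{-s/d})$, and $\int\zeta^*=0$. So the regression function in (3.1) is uniformly within $Cr_n$ of $v^*=g^*+\zeta^{*{\rm T}}S_\mu\in\mathcal V$.

The least-squares fit is therefore $v^*+v_B+v_Z$, where $\|v_B\|_N\le Cr_n$ and $v_Z$ is the fit to the errors. Let $Z$ be the $\zeta$-component of $v_Z$. By (6.5) and (F2), the untruncated estimate of $\zeta$ equals
$$
\delta-\bar\delta+Z+B_1,\qquad \|B_1\|_2\le Cr_n .
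$$

The bound on $\int\omega^{\rm T}Z$ follows from (6.4) and (6.5). Applying (6.4) to the coefficients of $Z$ in a cellwise orthonormal basis gives $\|Z\|_\infty\lessapprox(k/N)^{1/2}\asymp n^{-\eta/2}$.

With high probability, all coordinates of $\delta-\bar\delta+Z$ therefore lie in $[-1,1]$. Truncation is a contraction that fixes these values. Hence $\check\zeta=\delta-\bar\delta+Z+B_2$, with $|B_2|\le\min(|B_1|,C)$.

Finally, (2.2) gives $E[e^{\vartheta_j(U)}\{1+\delta_j(U)\}]=1+O(a^2)$. By (3.4) and Hoeffding's inequality,
$$
|\check c_j-\bar\delta_j|\lessapprox a^2+N^{-1/2}
+\Big|\int e^{\vartheta_j}(B_2+Z)_j\,dP_U\Big|\lessapprox r_n .
$$
The last step uses the bound on the density of $U$. Take $B=B_2+\check c-\bar\delta$. ∎

**Lemma 6.3.** *If the third sample has size $n'\in[N,n]$, then*
$$
\sup_{x\in I}\Big|\check m(x)-\sum_iw_i(x)\{m(X_i^\vartheta)+e^{\delta_0(U_i)}\varepsilon_i\}\Big|
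\lessapprox r_n+n^{-\eta/2}(n'h^p)^{-1/2}. \tag{6.6}
$$
*In particular, $\sup_I|\check m-m|\lessapprox r_n+h^\beta+(n'h^p)^{-1/2}$.*

*Proof.* By (3.1), (3.5) and (6.3),
$$
Y_i^*=m(X_i^\vartheta)+e^{\delta_0(U_i)}\varepsilon_i-\Delta_i+O(r_n),\qquad
\Delta_i=(B+Z)(U_i)^{\rm T}S_\mu(X_i^\vartheta).
$$
Condition on the preceding blocks and on the $X_i^\vartheta$. The weights are then fixed, and the retained $U_i$ are independent with densities bounded by $C$.

The conditional mean $\bar\Delta_i$ of $\Delta_i$ equals $\int\omega_i^{\rm T}(B+Z)\,du$. Here $\omega_i$ is $S_\mu(X_i^\vartheta)$ times the conditional density of $U_i$. These functions are uniformly bounded and independent of the block used in (3.3). Lemma 6.2 therefore gives $\max_i|\bar\Delta_i|\lessapprox r_n$.

The $\Delta_i$ are bounded, and their conditional variances are at most $C\|B+Z\|_2^2$. Bernstein's inequality, (F3) and a grid argument give
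$$
\sup_x\Big|\sum_iw_i(x)(\Delta_i-\bar\Delta_i)\Big|
\lessapprox(r_n+n^{-\eta/2})(n'h^p)^{-1/2}+(n'h^p)^{-1}.
$$
Since $\sum_i|w_i|\le C$ and $(n'h^p)^{-1/2}\lessapprox n^{-\eta/2}$, this proves (6.6). The last assertion follows from polynomial reproduction and (F1). ∎

**Lemma 6.4.** *After the update in Section 3.4, $\|\theta-\vartheta_{\rm new}\|_\infty\lessapprox N^{-\rho}+b+a^2$.*

*Proof.* By (6.3) and the inequality $ab^{1/2}\le a^2+b$, the regression function of $Y^\vartheta-\mu(X^\vartheta)$ is $\delta^{\rm T}S_\mu+O(b+a^2)$. Replacing $\delta$ by a piecewise polynomial adds an error $O(\ell^s)$.

We have $\|\zeta^{\rm T}S_\mu\|_2\asymp\|\zeta\|_2$, so (F2) applies with $k'=\ell^{-d}$. The fit separates over cells. With high probability each cell contains at most $CN\ell^d$ observations, and on each cell $\|\zeta\|_\infty\le C\ell^{-d/2}\|\zeta\|_2$.

The uniform remainder therefore contributes $O(b+a^2+\ell^s)$ to the supremum error of the fitted $\zeta$. By (6.4), the noise contributes $\lessapprox(N\ell^d)^{-1/2}$. Both $\ell^s$ and $(N\ell^d)^{-1/2}$ are of order $N^{-\rho}$. Since $\theta\in\Theta$, passing to a nearest element of $\Theta$ at most doubles the error, apart from a term $1/n$. ∎

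### 6.4. Proof of Theorem 4.2

*Step 1: the rounds.* Put $b_0=n^{-\gamma+\eta/2}+k^{-s/d}$. By Lemmas 6.3 and 6.4, one round turns $(a,b)$ into $(a',b')$, where
$$
b'\lessapprox b_0+a^2+ab^{1/2},\qquad a'\lessapprox N^{-\rho}+b'+a^2. \tag{6.7}
$$
Starting from Lemma 6.1, the errors remain bounded by negative powers of $n$, so the lemmas apply in every round.

Put $a_*=N^{-\rho}+b_0$. Then (6.7) gives $a'+b'\lessapprox a_*+(a+b)^{3/2}$. After a bounded number of rounds we thus have $a+b\lessapprox a_*$, and this bound persists.

Now put $b_*=b_0+a_*^2$. From this point on, $b'\lessapprox b_*+(b_*b)^{1/2}$. After $j$ further rounds, $b\lessapprox b_*^{1-2^{-j}}$.

Let $\gamma_*=\min(\gamma,s/d)$, which is less than $1/2$. Then
$$
\rho<s/d,\qquad 2\rho\ge\frac{2\gamma_*}{2\gamma_*+1}>\gamma_* .
$$
As $\eta\to0$, the exponent of $a_*$ therefore tends to $\min(\rho,\gamma)>\gamma_*/2$, and that of $b_*$ tends to $\gamma_*$.

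Hence, for every sufficiently small $\xi>0$, we can choose $\eta$ small and then $J$ large so that, with high probability,
$$
a\le n^{-\gamma_*/2-2\xi},\qquad b\le n^{-\gamma_*+\xi},\qquad
a^2+ab^{1/2}\le2n^{-\gamma_*-\xi}. \tag{6.8}
$$
Lemma 6.3, with $n'\sim n$, now proves (i).

*Step 2: comparison with the oracle.* Suppose $s/d>\gamma$, and take $\eta$ small enough that $(1-2\eta)s/d>\gamma$. By (6.8), the right side of (6.6) is then at most $n^{-\gamma-c}$. It remains to compare the sum in (6.6) with $\tilde m(x)=\sum_i\tilde w_i(x)Y_i$.

Since $\beta\ge2$, we have $h\ge n^{-\gamma/2}$ up to logarithms. By (6.8), $\tau_n=a/h+N/n$ is therefore at most $n^{-c}$.

Let $\mathcal D$ index the final sample, and fix $x\in I^-$. Only points with $|X_i-x|_\infty\le2h$ receive weight from either estimator. With high probability, uniformly in $x$, there are $O(nh^p)$ such points, of which $O(Nh^p)$ lie outside $\mathcal D$.

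For these points, $|X_i^\vartheta-X_i|\le Ca$. Since $K$ is Lipschitz, the two design matrices in (F3) differ by $O(\tau_n)$. Consequently
$$
|w_i(x)-\tilde w_i(x)|\le \frac{C\tau_n}{nh^p}\qquad(i\in\mathcal D). \tag{6.9}
$$

Both sets of weights reproduce the Taylor polynomial of $m$ at $x$. Within distance $O(h)$ of $x$, the Taylor remainder is $O(h^\beta)$ and its gradient is $O(h^{\beta-1})$. Hence
$$
\Big|\sum_{i\in\mathcal D}w_im(X_i^\vartheta)-\sum_{i=1}^n\tilde w_im(X_i)\Big|\le C\tau_nh^\beta .
$$

For the errors in $\mathcal D$, condition on the preliminary blocks and all covariates. For the other errors, condition only on all covariates. Then (F1) and (6.9) give, uniformly in $x$,
$$
\Big|\sum_{i\in\mathcal D}(e^{\delta_0(U_i)}w_i-\tilde w_i)\varepsilon_i\Big|
+\Big|\sum_{i\notin\mathcal D}\tilde w_i\varepsilon_i\Big|
\lessapprox\frac{\tau_n+(N/n)^{1/2}}{(nh^p)^{1/2}}.
$$
Both $h^\beta$ and $(nh^p)^{-1/2}$ equal $n^{-\gamma}$ up to logarithms. This proves (ii). ∎

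### 6.5. Proof of Theorem 4.3

*Construction.* Take $m_0(x)=1+\sum_j\chi_j(x_j)$. Here $\chi_j$ is a nonzero smooth function with values in $[0,1/p]$, supported inside the $j$th side of $I$ and vanishing near $x_{0j}$.

The coordinates of $S_{m_0}$ are linearly independent on $I$. Indeed, evaluating a linear relation at $x_0$ shows that the coefficient of $m_0$ is zero, and varying one coordinate at a time removes the other coefficients.

Put
$$
A=n^{-\gamma'}/\log n,\qquad h_0=A^{1/\beta},\qquad \ell_0=A^{1/s}.
$$
Since $d/s>2+p/\beta$, we have $\gamma'<\gamma$ and
$$
n\ell_0^d\to0,\qquad n^2\ell_0^dh_0^pA^2\to0. \tag{6.10}
$$

Let $\kappa(x)=H\{(x-x_0)/h_0\}$, where $H$ is smooth and compactly supported, with $|H|\le H(0)=1$ and $\int H=0$. Choose a smooth $\phi$ supported on $[-1,1]^d$ with $\sum_{l\in\mathbb Z^d}\phi(\cdot-l)^2=1$. For independent uniform signs $\omega_l$, put
$$
G(u)=\sum_l\omega_l\,\phi(u/\ell_0-l).
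$$
Then $|G|\le2^d$, $EG(u)=0$ and $EG(u)^2=1$. Set $\lambda=2^{-d-1}$.

For $\sigma=\pm1$, define a random model as follows. Let $U$ be uniform. Given $U=u$, let $X$ have density $|I^+|^{-1}\{1+\lambda G(u)\kappa(x)/m_0(x)\}$ on $I^+$. Take $\varphi_j\equiv1$ and
$$
\psi=\frac{1+\sigma AG}{\nu},\qquad m=\nu\,(m_0-\sigma\lambda A\kappa),\qquad \nu=1+\sigma A\int G .
$$
Let $\tilde Y$ take the values $y=\pm4$ with conditional probabilities $\{1+y\psi(U)m(X)/16\}/2$, and put $Y=\tilde Y/\psi(U)$.

The norms $\|AG\|_{C^s}$ and $\|A\kappa\|_{C^\beta}$ are bounded, and $\|A\kappa\|_{C^1}\to0$. Hence all these models belong to $\mathcal P$ for large $L$ and $n$. Since $\int G=O_P(\ell_0^{d/2})$,
$$
m(x_0)=1-\sigma\lambda A+o_P(A). \tag{6.11}
$$

*Comparison of the two mixtures.* The constant $\nu$ cancels from the law of the data. Condition on $U_1,\dots,U_n$, and join two indices when $|U_i-U_{i'}|_\infty\le2\ell_0$. Distinct connected components involve disjoint sets of signs, so both mixtures factor over components.

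For a component with one observation, the two mixtures agree. Indeed, the averaged density of $X$ is uniform, and
$$
E_\omega\{(1+\lambda G\kappa/m_0)\,\psi m\}=m_0-\lambda^2A^2\kappa^2/m_0
$$
does not depend on $\sigma$.

For a component of size $r\ge2$, take densities with respect to the uniform law on $(I^+\times\{\pm4\})^r$. Both are at least $8^{-r}$, and they differ by at most $C^rA$. They agree unless some $X_i$ lies in the support of $\kappa$, as the substitution $\omega\mapsto-\omega$ shows. Their squared Hellinger distance is therefore at most $C^rA^2h_0^p$.

Counting spanning trees, the expected number of components of size $r$ is at most
$$
\binom nr r^{r-2}(4\ell_0)^{d(r-1)}\le n(Cn\ell_0^d)^{r-1}.
$$
Squared Hellinger distance is subadditive over products. Summing over $r\ge2$ bounds the squared distance between the full mixtures by $Cn^2\ell_0^dh_0^pA^2$, which tends to zero by (6.10).

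Every test of $\sigma$ therefore has average error at least $1/2-o(1)$. By (6.11), an estimator within $\lambda A/2$ of $m(x_0)$ determines $\sigma$, outside an event of vanishing probability. The theorem follows. ∎

### 6.6. Proof of Theorem 5.1

Additivity is preserved by $T_t$, and the coordinates of $S_\mu$ are additive. Lemmas 6.1 and 6.4 are unchanged. The additive space in (3.3) satisfies $\|g\|_\infty^2\le Ck\|g\|_2^2$ and has approximation error $O(k^{-\beta})$. So Lemma 6.2 holds with $p=1$ in $r_n$.

Let $g_Z$ be the $g$-component of $v_Z$. The proof of Lemma 6.2 gives
$$
\|\check g-T_{\bar\delta}m-g_Z\|_2\le Cr_n,\qquad |\check c-\bar\delta|\lessapprox r_n .
$$
Together with (6.3), this yields $\|\check m^0-m-g_Z\|_2\lessapprox r_n$.

The map $1-\Pi_j$ is bounded in both $L_2$ and the supremum norm. The truncation argument of Lemma 6.2 therefore gives
$$
\check m_{-j}-m_{-j}=B'+Z',\qquad Z'=(1-\Pi_j)g_Z .
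$$
Here $B'$ and $Z'$ do not depend on $x_j$, and they satisfy the same bounds as $B$ and $Z$.

In Lemma 6.3, add $(B'+Z')(X_i^\vartheta)$ to $\Delta_i$. Condition on $X_{ij}^\vartheta$ and on which observations are retained. The remaining coordinates and $U_i$ then have a bounded joint density, so the conditional means and variances obey the same bounds as before.

This proves (6.6) for $\check m_j$ and $m_j$, with $p=1$. Since $\sup_I|\check m-m|\le C\max_j\sup|\check m_j-m_j|$, Step 1 of Section 6.4 applies.

In Step 2, the two estimators may retain different observations. For $x$ in the $j$th side of $I^-$, a point in the smoothing window can be affected only if another of its coordinates is within $Ca$ of the boundary of $I$. Uniformly in $x$, the number of such points in $\mathcal D$ is $\lessapprox1+nha$, and each has weight $O\{(nh)^{-1}\}$.

These points add $\lessapprox a+(nh)^{-1}$ to $\tau_n$, and $\lessapprox\{a+(nh)^{-1}\}^{1/2}(nh)^{-1/2}$ to the noise bound. Both additions preserve the gain of a power of $n$.

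For the lower bound, let $\kappa$ depend only on $x_j$ in Section 6.5. The curves are then additive. The conditional density of $X$ still integrates to one, because $m_0$ does not depend on $x_j$ on the support of $\kappa$. The argument applies with $h_0$ in place of $h_0^p$, and the two values of $m_j(x_{0j})$ differ by $2\lambda A+o_P(A)$. ∎
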